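# Lower Expectations of Imprecise Continuous-Time Markov Chains: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** An imprecise continuous-time Markov chain is a set of finite-state stochastic processes whose transition rates are confined to a given set of rate matrices. Krak, De Bock and Siebes showed that its lower expectations, for functions of the state at finitely many time points, are given by a lower transition operator. We give a short proof of this theorem in its original generality. The processes may be non-Markovian, non-differentiable and only finitely additive, conditioning events may have probability zero, and the set of rate matrices need not be closed. The lower bound comes from the monotonicity of one real function, and its tightness from one product formula. Two examples show that the law of iterated lower expectation can fail without separately specified rows, and that it can fail without convexity.

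*Keywords:* Continuous-Time Markov Chain; Imprecise Probability; Lower Expectation; Coherence; Backward Equation

## 1 Introduction

A continuous-time Markov chain is specified by its transition rates, which in practice are rarely known exactly and may change with time or with the history of the system. An *imprecise continuous-time Markov chain* (ICTMC) [6, 13] therefore only prescribes a set $\mathcal Q$ of admissible rate matrices. One considers all processes that respect this set, and asks for the infimum of their expectations.

**Example 1.1.** A machine breaks down at rate $1$ and is repaired at an unknown rate $\beta\in[0,1]$. How small can the probability be that its condition at time $1$ is the same as at time $0$? If it starts out working, repairs should be slow. If it starts out broken, they should be fast. The minimising process therefore remembers its initial state. An observer who does not know that state sees an average of the two repair rates, and this average has to be admissible too. ◇

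The central result of Krak, De Bock and Siebes [6] is that such infima can be computed with a non-linear analogue $L_t^s$ of the matrix exponential. Their proof develops a calculus of operator products, a covering argument for non-differentiable processes, and two separate constructions of coherent conditional probabilities. We replace it by three steps.

1. We define $g_r=L_r^sf$ by a Lipschitz differential equation. The operator products of [6] are its Euler approximations.
2. We construct all the processes that we need from one product formula. After a perturbation that gives every non-empty event positive probability, coherence follows because a variable with mean zero cannot be negative everywhere.
3. We observe that the expectation of $g_r(X_r)$ is non-decreasing in $r$ for every admissible process, and nearly constant for one of the processes of step 2.

No result of [6] is used.

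### 1.1 A Guide to This Paper

Section 2 recalls the model. Sections 3 to 5 carry out the three steps, and the main result is Theorem 5.3. Section 6 examines its hypotheses, Section 7 discusses earlier work, and Section 8 concludes. Proofs are in the appendices, grouped by section. The complete proof of Theorem 5.3 consists of Appendices A, B and C.1.

## 2 Preliminaries

The definitions in this section are those of [6].

### 2.1 States, Time Points and Matrices

Let $\mathcal X$ be a finite non-empty state space, and let $\mathcal L(\mathcal X)$ be the space of real functions on it, with the maximum norm. Operators carry the induced norm. Inequalities and infima of functions are pointwise, and probability mass functions are row vectors. The letters $u,v,w$ denote finite, possibly empty, sets of non-negative time points, listed in increasing order. We write $u<t$ if every point of $u$ precedes $t$.

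A *transition matrix* has non-negative entries and row sums one. A *rate matrix* $Q$ has non-negative off-diagonal entries and row sums zero. For $\Delta\ge0$, the matrix $e^{\Delta Q}$ is a transition matrix, and so is $I+\Delta Q$ if $\Delta\|Q\|\le1$. If $\Delta$ and all off-diagonal entries of $Q$ are positive, then all entries of $e^{\Delta Q}$ are positive. To see this, write $e^{\Delta Q}=e^{-c\Delta}e^{\Delta(Q+cI)}$ with $c$ large.

### 2.2 Stochastic Processes

Let $\Omega$ be a set of paths $\omega:[0,\infty)\to\mathcal X$, and let $X_t(\omega)=\omega(t)$. The only assumption on $\Omega$ is that every event $(X_u=x_u)$ is non-empty. Let $\mathcal A_u$ be the algebra generated by the events $(X_t=x)$ with $t\in u$ or $t>u$. In particular, $\mathcal A:=\mathcal A_\emptyset$ consists of all events that depend on finitely many time points.

A *stochastic process* is a real function $P(A\mid C)$, defined for $C=(X_u=x_u)$ and $A\in\mathcal A_u$, that is *coherent*. This means that for any finitely many such pairs $(A_i,C_i)$ and any real $\lambda_i$, the gain

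$$G=\sum_i\lambda_i\,\mathbb I_{C_i}\bigl(P(A_i\mid C_i)-\mathbb I_{A_i}\bigr)\tag{1}$$

has a non-negative maximum on $\bigcup_iC_i$. Coherence implies the ordinary rules of probability [12, Theorems 3 and 4]: each $P(\cdot\mid C)$ is a finitely additive probability with $P(C\mid C)=1$, and $P(A\cap D\mid C)=P(A\mid D\cap C)P(D\mid C)$ whenever the terms are defined. The laws of total probability and of iterated expectation therefore hold, also conditionally on null events.

For $u<t\le s$, define the transition matrix

$$T^s_{t,x_u}(x,y):=P(X_s=y\mid X_u=x_u,X_t=x).$$

The process is a *Markov chain* if these matrices do not depend on $u$ and $x_u$. Its *difference quotients* at $(t,x_u)$ are the rate matrices

$$\frac{T^{t+\Delta}_{t,x_u}-I}{\Delta}\qquad\text{and, if }t>0,\qquad\frac{T^{t}_{t-\Delta,x_u}-I}{\Delta}.$$

The process is *well-behaved* if, for each $(t,x_u)$, these remain bounded as $\Delta\downarrow0$. It is *consistent with* a set $\mathcal Q$ if all their accumulation points as $\Delta\downarrow0$ belong to $\mathcal Q$.

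### 2.3 Imprecise Continuous-Time Markov Chains

Throughout, $\mathcal Q$ is a non-empty bounded set of rate matrices, $K:=\sup_{Q\in\mathcal Q}\|Q\|$, and $\mathcal M$ is a non-empty set of probability mass functions on $\mathcal X$. The set $\mathcal Q$ has *separately specified rows* if it contains every matrix whose $x$-row, for each $x$, is the $x$-row of some element of $\mathcal Q$.

Let $\mathbb P^{\mathrm W}$ be the set of well-behaved processes that are consistent with $\mathcal Q$ and whose initial distribution lies in $\mathcal M$. Let $\mathbb P^{\mathrm{WM}}$ be the set of Markov chains among them. The *lower expectations* $\underline{\mathbb E}^{\mathrm W}$ and $\underline{\mathbb E}^{\mathrm{WM}}$ are the infima of $\mathbb E_P$ over these two sets.

## 3 Lower Transition Operators from a Differential Equation

The *lower transition rate operator* of $\mathcal Q$ is $\underline Qf:=\inf_{Q\in\mathcal Q}Qf$. As an infimum of $K$-Lipschitz maps, it is $K$-Lipschitz. By the Picard–Lindelöf theorem for globally Lipschitz vector fields, the backward equation

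$$\frac{d}{dr}g_r=-\underline Qg_r,\qquad g_s=f,\tag{2}$$

has a unique continuously differentiable solution on $\mathbb R$. We define

$$L_t^sf:=g_t\qquad(t\le s).$$

In [6], $L_t^s$ is instead defined as the limit in operator norm, as $\sigma(u)\to0$, of

$$\Phi_u:=(I+\Delta_1\underline Q)\cdots(I+\Delta_n\underline Q).$$

Here $u$ is a partition $t=t_0<\dots<t_n=s$, with $\Delta_i=t_i-t_{i-1}$ and $\sigma(u)=\max_i\Delta_i$. The next result shows that this limit exists and that the two definitions agree.

**Proposition 3.1.** *If $\sigma(u)K\le1$, then for all $f\in\mathcal L(\mathcal X)$,*

$$\|L_t^sf-\Phi_uf\|\le\tfrac12K^2\sigma(u)(s-t)\|f\|.$$

*Moreover, $L_t^s$ is a lower transition operator: it is superadditive and non-negatively homogeneous, and $L_t^sf\ge\min f$.*

## 4 Building Processes from Rate Schedules

The processes that we need use piecewise constant rates, which may depend on the states observed at finitely many fixed times.

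**Definition 4.1 (Schedule).** A *schedule* $R$ is a right-continuous step function from $[0,\infty)$ to the rate matrices, with finitely many jumps. For $a\le b$, put

$$S_R(a,b):=e^{(a_1-a_0)R(a_0)}\cdots e^{(a_n-a_{n-1})R(a_{n-1})},$$

where $a=a_0<\dots<a_n=b$ includes all the jumps in $(a,b)$.

These are transition matrices, they do not depend on the choice of the $a_i$, and $S_R(a,b)S_R(b,c)=S_R(a,c)$.

**Definition 4.2 (Plan).** Let $w=\{w_1<\dots<w_m\}$, with $m\ge0$. A *plan on $w$* assigns a schedule $R_z$ to every $z\in\mathcal X^k$, for $0\le k\le m$. We write

$$S_z:=S_{R_z},\qquad Z_k:=(X_{w_1},\dots,X_{w_k}),\qquad k(a):=|w\cap[0,a]|.$$

The intention is that at time $a$, having observed $Z_{k(a)}=z$, the process moves with the rates $R_z(a)$. If we condition on information that does not determine $z$, we should see a mixture of these dynamics.

**Proposition 4.1.** *For every plan and every probability mass function $p$, there is a stochastic process $P$ with initial distribution $p$ and with the following property. Let $u<a<b$ with $w\cap(a,b)=\emptyset$, and let $C=(X_u=x_u,X_a=x)$. Then $T^b_{a,x_u}(x,\cdot)$ is a convex combination of the rows $S_z(a,b)(x,\cdot)$, taken over those $z\in\mathcal X^{k(a)}$ for which $C\cap(Z_{k(a)}=z)\neq\emptyset$.*

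In two cases of interest the mixture has a single term. If $w=\emptyset$, the plan is a single schedule $R$, and

$$T^b_{a,x_u}=S_R(a,b)\qquad\text{for all }u<a\le b\text{ and all }x_u.\tag{3}$$

For a general plan, with $1\le k<m$ and $z\in\mathcal X^k$,

$$P(X_{w_{k+1}}=y\mid Z_k=z)=S_z(w_k,w_{k+1})(z_k,y).\tag{4}$$

The mixture property also shows when $P$ is admissible.

**Corollary 4.2.** *Suppose that $p\in\mathcal M$ and that all schedules of the plan take values in $\mathcal Q$. If $w=\emptyset$, then $P\in\mathbb P^{\mathrm{WM}}$. If $\mathcal Q$ is convex and has separately specified rows, then $P\in\mathbb P^{\mathrm W}$ for any $w$.*

## 5 Connecting Processes and Operators

### 5.1 The Representation Theorem

The operator $L_t^s$ bounds the expectations of every admissible process from below.

**Proposition 5.1.** *For all $P\in\mathbb P^{\mathrm W}$, all $u<t\le s$, all $x_u$ and all $f\in\mathcal L(\mathcal X)$, we have $T^s_{t,x_u}f\ge L_t^sf$.*

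A suitable schedule comes arbitrarily close to this bound.

**Proposition 5.2.** *Let $\mathcal Q$ have separately specified rows. For all $t\le s$, $f\in\mathcal L(\mathcal X)$ and $\epsilon>0$, there is a schedule $R$ with values in $\mathcal Q$ such that $S_R(t,s)f\le L_t^sf+\epsilon$.*

For a function $f:\mathcal X^m\to\mathbb R$ of the states at times $w_1<\dots<w_m$, define $f_k:\mathcal X^k\to\mathbb R$ by $f_m:=f$ and

$$f_k(z):=\bigl[L_{w_k}^{w_{k+1}}f_{k+1}(z,\cdot)\bigr](z_k)\qquad(1\le k<m).\tag{5}$$

In the notation of [6], $f_k=L_{w_k}^{w_{k+1}}\cdots L_{w_{m-1}}^{w_m}f$. We can now state the main result.

**Theorem 5.3 (Krak, De Bock and Siebes).** *Let $\mathcal Q$ be a non-empty bounded set of rate matrices with separately specified rows, and let $\mathcal M$ be a non-empty set of probability mass functions.*

*(i) For all $u<t\le s$, all $x_u$ and $x$, and all $f\in\mathcal L(\mathcal X)$, both $\underline{\mathbb E}=\underline{\mathbb E}^{\mathrm W}$ and $\underline{\mathbb E}=\underline{\mathbb E}^{\mathrm{WM}}$ satisfy*

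$$\underline{\mathbb E}[f(X_s)\mid X_u=x_u,X_t=x]=[L_t^sf](x)\tag{6}$$

*and $\underline{\mathbb E}[f(X_s)]=\inf_{p\in\mathcal M}pL_0^sf$.*

*(ii) Suppose that $\mathcal Q$ is also convex. Then for all $w_1<\dots<w_m$, all $f:\mathcal X^m\to\mathbb R$, all $1\le k\le m$ and all $z\in\mathcal X^k$,*

$$\underline{\mathbb E}^{\mathrm W}[f(Z_m)\mid Z_k=z]=f_k(z).$$

*If $w_1=0$, then also $\underline{\mathbb E}^{\mathrm W}[f(Z_m)]=\inf_{p\in\mathcal M}pf_1$.*

Part (i) is Corollary 8.3 and Proposition 9.4 of [6]. Applied to $f(x_u,x,\cdot)$, it also gives their Corollary 9.1. Part (ii) is their Corollary 9.2 and Proposition 9.5.

### 5.2 Two Consequences

In [6], the law of iterated lower expectation is an ingredient of the proof of part (ii). Here it is a consequence.

**Corollary 5.4.** *Let $\mathcal Q$ be convex, with separately specified rows. For all $u<v<v'$ and every real function $F$ of $(X_u,X_v,X_{v'})$,*

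$$\underline{\mathbb E}^{\mathrm W}[F\mid X_u]=\underline{\mathbb E}^{\mathrm W}\bigl[\underline{\mathbb E}^{\mathrm W}[F\mid X_u,X_v]\bigm|X_u\bigr].\tag{7}$$

We also recover the maximality statement of [6, Theorem 8.4]. Let $\mathcal Q^*$ be the set of rate matrices $Q$ such that $Qf\ge\underline Qf$ for all $f$.

**Corollary 5.5.** *The well-behaved processes that are consistent with $\mathcal Q^*$ form the largest set of stochastic processes whose lower expectation satisfies (6) for all $u<t\le s$, $x_u$, $x$ and $f$.*

**Remark 5.1.** Theorems 7.12 and 8.4 of [6] start from an abstract operator $\underline Q$ that is superadditive, non-negatively homogeneous and zero on constants, with $[\underline Q\mathbb I_y](x)\ge0$ for $y\ne x$. This is no more general than our setting. By the Hahn–Banach theorem, $f\mapsto[\underline Qf](x)$ is the minimum of the linear functionals that dominate it. Each of these vanishes on constants, is non-negative at $\mathbb I_y$ for $y\ne x$, and is at least $[\underline Q\mathbb I_x](x)$ at $\mathbb I_x$. They are therefore the $x$-rows of a bounded set of rate matrices with lower envelope $\underline Q$. ◇

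## 6 The Role of the Two Hypotheses

This section is not needed for the proof. It shows that neither hypothesis can be removed from Corollary 5.4. In both examples $\mathcal X=\{0,1\}$, and the claims are verified in Appendix D.

**Example 6.1.** Let

$$\mathcal Q=\left\{\begin{pmatrix}-\theta&\theta\\ \theta&-\theta\end{pmatrix}:\theta\in[0,1]\right\}.$$

This set is convex, but its rows are not separately specified. Take $u=\{0\}$, $v=\{1\}$, $v'=\{2\}$ and $F=\mathbb I_{(X_2=0)}$. Given $X_0=0$, the left side of (7) is at least $1/2$, while the right side is below $0.33$. ◇

Theorem 6.5 of [6] asserts (7) under convexity alone, so its statement needs an additional hypothesis. The reason is that the mixture weights in the proof of [6, Theorem 6.3] depend on the current state, which means that the matrices are only mixed row by row. The results collected in Theorem 5.3 are unaffected, since they assume separately specified rows.

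**Example 6.2.** In Example 1.1, allow only the two extreme repair rates:

$$\mathcal Q=\{Q_0,Q_1\},\qquad Q_\beta=\begin{pmatrix}-1&1\\ \beta&-\beta\end{pmatrix}.$$

This set has separately specified rows, but it is not convex. Let $\mathcal M$ contain only the uniform distribution, and take $u=\emptyset$, $v=\{0\}$, $v'=\{1\}$ and $F=\mathbb I_{(X_0=X_1)}$. The left side of (7) is at least $1/2$, while the right side is below $0.47$. ◇

This refutes the conjecture in [6, Section 11] that (7) holds without convexity.

## 7 Relation to Previous Work

The differential equation (2) was introduced for ICTMCs by Škulj [13], and its solution operator was studied further by De Bock [1]. The interpretation in terms of sets of coherent processes, and the results stated in Section 5, are due to Krak, De Bock and Siebes [6]. The following table compares the two proofs.

| Task | In [6] | Here |
|---|---|---|
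| Existence of $L_t^s$ | Completeness of an operator space, refinement estimates and a Cauchy argument (7.2, 7.9–7.12) | The Euler error estimate for (2) |
| Lower bound | A partition obtained from a minimal open cover, a history-dependent factorisation and a comparison of products (F.1–F.4, 8.1) | Monotonicity of one real function |
| Existence of processes | Concatenated transition matrix systems, an inductive coherence proof for Markov chains, and a second coherence proof by splicing paths (Section 3.3, 5.2, C.1, C.2, 6.3) | One product formula and a limit |
| Several time points | Iterated lower expectations (6.5) | Ordinary iterated expectations |

The theses of Krak [5] and Erreygers [2] develop this theory further. To our knowledge they rely on the same route to Theorem 5.3, and use (7) only under both hypotheses. We have not checked them in detail, and claim no priority for noticing that separately specified rows are needed.

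Nendel [10] obtains the solution of (2), also for convex generators, as a Nisio semigroup, and represents it by piecewise constant controls. This is close to Proposition 5.2. His non-linear expectation is constructed from the semigroup, however, so the comparison with all coherent, possibly non-differentiable processes does not arise there.

The individual ideas in our proof are classical. Proposition 3.1 is the textbook error analysis of Euler's method; refined bounds for ICTMCs are given in [3]. Propositions 5.1 and 5.2 follow the verification method of optimal control [4, 8], with Dini's monotonicity criterion in place of differentiability. Defining conditional probabilities on null events as limits of strictly positive models is an idea from game theory [7, 9], and it is well known that coherence is preserved under limits (see, for example, [11]). Our contribution is to show that these ideas, together with the mixture property of Proposition 4.1, suffice for the whole theorem.

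## 8 Conclusions & Future Work

The representation theorem for ICTMCs requires neither an approximation of arbitrary processes by matrix products nor a method for recombining arbitrary processes. The lower bound uses only the continuity of conditional marginals and one accumulation point of the difference quotients at each time. Tightness uses only plans with finitely many observations and finitely many rate changes.

Proposition 5.1 holds without either hypothesis of Section 6. It would be interesting to determine the exact lower expectations when these hypotheses fail.

## A Proof for the Result in Section 3

**Proof of Proposition 3.1.** We may assume that $t<s$. Let $g$ solve (2), and let $B:=\max_{r\in[t,s]}\|g_r\|$. Then $g$ is $KB$-Lipschitz on $[t,s]$, so

$$\bigl\|g_{t_{i-1}}-(I+\Delta_i\underline Q)g_{t_i}\bigr\|=\Bigl\|\int_{t_{i-1}}^{t_i}(\underline Qg_r-\underline Qg_{t_i})\,dr\Bigr\|\le\tfrac12K^2B\Delta_i^2.$$

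Each $I+\Delta_i\underline Q$ is an infimum of transition matrices, so it is $1$-Lipschitz and fixes $0$. The errors of the individual steps therefore at most add up:

$$\|g_t-\Phi_uf\|\le\tfrac12K^2B\,\sigma(u)(s-t).$$

Since $\|\Phi_uf\|\le\|f\|$, letting $\sigma(u)\to0$ gives $\|g_t\|\le\|f\|$. The same argument applies to every $r\in[t,s]$ in place of $t$. Hence $B=\|f\|$, which proves the estimate.

An infimum of transition matrices is monotone, superadditive and non-negatively homogeneous, and maps $f$ to a function that is at least $\min f$. Together, these properties are preserved by composition and by limits, so $L_t^s$ has them too. ∎

## B Proofs for the Results in Section 4

**Proof of Proposition 4.1.**

*A positive model.* Let $J$ be the rate matrix whose off-diagonal entries are all $1$. For $\eta\in(0,1]$, put $p^\eta(x):=(1-\eta)p(x)+\eta/|\mathcal X|$ and $S^\eta_z:=S_{R_z+\eta J}$. For $v=\{0=v_0<\dots<v_n\}\supseteq w$, define

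$$\mu_\eta(X_v=x_v):=p^\eta(x_0)\prod_{i=0}^{n-1}S^\eta_{z^i}(v_i,v_{i+1})(x_{v_i},x_{v_{i+1}}),\qquad z^i:=x_{w\cap[0,v_i]}.\tag{8}$$

These numbers are positive. Summing over the state at the last time point removes the last factor, so they sum to one. Summing over the state at an interior time point outside $w$ merges two factors, because $S^\eta_z(a,b)S^\eta_z(b,c)=S^\eta_z(a,c)$. The formulas (8) for different $v$ are thus compatible.

Since every $(X_v=x_v)$ is non-empty, an event that depends only on $X_v$ is a union of such events in exactly one way. Hence (8) defines a finitely additive probability $\mu_\eta$ on $\mathcal A$ that is positive on all non-empty events.

*The limit.* For $A,C\in\mathcal A$ with $C\ne\emptyset$, put

$$P(A\mid C):=\lim_{\eta\downarrow0}\mu_\eta(A\mid C),\qquad\text{where }\mu_\eta(A\mid C):=\frac{\mu_\eta(A\cap C)}{\mu_\eta(C)}.$$

By (8), the numerator and denominator are entire functions of $\eta$. Their ratio is meromorphic and is bounded on $(0,1]$, so it has no pole at $0$ and the limit exists. Clearly $P(X_0=x)=p(x)$.

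*Coherence.* Let $G_\eta$ be the gain (1) with $\mu_\eta$ in place of $P$. It has $\mu_\eta$-expectation zero, and it vanishes outside $\bigcup_iC_i$, which has positive probability. Its maximum on $\bigcup_iC_i$ is therefore non-negative. Since $G_\eta\to G$ uniformly, the same holds for $G$. So $P$ restricts to a stochastic process.

*The mixture property.* Let $u,a,b,C$ be as in the statement, and let $Z:=Z_{k(a)}$. In $v=w\cup u\cup\{0,a,b\}$, the points $a$ and $b$ are consecutive. After summing out the states at the times beyond $b$, the last factor in (8) is the one from $a$ to $b$. Hence

$$\mu_\eta(C,Z=z,X_b=y)=\mu_\eta(C,Z=z)\,S^\eta_z(a,b)(x,y).$$

Sum over $z$, divide by $\mu_\eta(C)$ and let $\eta\downarrow0$. This gives

$$T^b_{a,x_u}(x,y)=\sum_zP(Z=z\mid C)\,S_z(a,b)(x,y).$$

The weights are non-negative, sum to one, and vanish when $C\cap(Z=z)=\emptyset$. ∎

**Proof of Corollary 4.2.** Fix $u<t$ and $x_u$. Let $(a,b)$ be either $(t,t+\Delta)$ or, if $t>0$, $(t-\Delta,t)$. For all small $\Delta$, we have $u<a$, the interval $(a,b)$ misses $w$, and each $R_z$ has a constant value $Q_z\in\mathcal Q$ on it. Neither $Q_z$ nor $k:=k(a)$ depends on $\Delta$. Thus

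$$S_z(a,b)=I+\Delta Q_z+O(\Delta^2).$$

Let $\mathcal K$ be the compact set of matrices whose $x$-row, for each $x$, is a convex combination of the rows $Q_z(x,\cdot)$ with $z\in\mathcal X^k$. By Proposition 4.1, the quotient $(T^b_{a,x_u}-I)/\Delta$ lies within $O(\Delta)$ of $\mathcal K$. It is therefore bounded, and its accumulation points lie in $\mathcal K$.

If $\mathcal Q$ is convex and has separately specified rows, then $\mathcal K\subseteq\mathcal Q$. If $w=\emptyset$, then $\mathcal K$ consists of a single element of $\mathcal Q$, and $P$ is a Markov chain by (3). ∎

## C Proofs and a Lemma for the Results in Section 5

### C.1 The Representation Theorem

A *right derived number* of $\varphi$ at $r$ is a limit of $(\varphi(r+\Delta_j)-\varphi(r))/\Delta_j$ along some sequence $\Delta_j\downarrow0$.

**Lemma C.1 (Dini).** *If $\varphi$ is continuous on $[a,b]$ and has a non-negative right derived number at every point of $(a,b)$, then $\varphi(b)\ge\varphi(a)$.*

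**Proof.** Let $c\in(a,b)$ and $\eta>0$. The function $\varphi(r)+\eta r$ has a positive right derived number at every point of $[c,b)$, so its maximum over $[c,b]$ is attained at $b$. Hence $\varphi(b)+\eta b\ge\varphi(c)+\eta c$. Let $\eta\downarrow0$ and $c\downarrow a$. ∎

**Proof of Proposition 5.1.** Fix $x$, and let $h$ denote the history $(x_u,x)$ at the times $u\cup\{t\}$. For $r\ge t$, let $\pi_r:=T^r_{t,x_u}(x,\cdot)$ be the distribution of $X_r$ given $h$. By the law of total probability,

$$\pi_b-\pi_a=\pi_a(T^b_{a,h}-I)\qquad(t<a\le b).$$

Since $P$ is well-behaved, this shows that $\pi$ is continuous from both sides at every $r>t$. Well-behavedness at $(t,x_u)$ gives right-continuity at $t$.

Fix $r>t$. The quotients $(T^{r+\Delta}_{r,h}-I)/\Delta$ are bounded, so they converge along some sequence $\Delta_j\downarrow0$. By consistency, the limit $Q$ lies in $\mathcal Q$, and

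$$\frac{\pi_{r+\Delta_j}-\pi_r}{\Delta_j}\longrightarrow\pi_rQ.\tag{9}$$

Let $g$ solve (2). The continuous function $\varphi(r):=\pi_rg_r$ then has at $r$ the right derived number

$$\pi_r(Qg_r-\underline Qg_r)\ge0.$$

Lemma C.1 gives $[T^s_{t,x_u}f](x)=\varphi(s)\ge\varphi(t)=[L_t^sf](x)$. ∎

**Proof of Proposition 5.2.** We may assume that $t<s$. Let $g$ solve (2), and put $\delta:=\epsilon/(2(s-t))$. Choose a partition $t=t_0<\dots<t_n=s$ such that $2K\|g_r-g_{t_i}\|\le\delta$ for $r\in[t_{i-1},t_i]$. Because rows can be chosen separately, there are $Q_i\in\mathcal Q$ with $Q_ig_{t_i}\le\underline Qg_{t_i}+\delta$.

Let $R$ equal $Q_i$ on $[t_{i-1},t_i)$, and $Q_1$ outside $[t,s)$. Since $Q_i-\underline Q$ is $2K$-Lipschitz, we have $R(r)g_r-\underline Qg_r\le2\delta$ on $[t,s)$. Hence, between the partition points,

$$\frac d{dr}\bigl(S_R(t,r)g_r\bigr)=S_R(t,r)\bigl(R(r)g_r-\underline Qg_r\bigr)\le2\delta.$$

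Integrating over $[t,s]$ gives $S_R(t,s)f-g_t\le\epsilon$. ∎

**Proof of Theorem 5.3.** Fix $\epsilon>0$ and $p\in\mathcal M$.

(i) By Proposition 5.1, every $P\in\mathbb P^{\mathrm W}$ satisfies $T^s_{t,x_u}f\ge L_t^sf$. By Corollary 4.2 and (3), the schedule of Proposition 5.2 yields some $P\in\mathbb P^{\mathrm{WM}}\subseteq\mathbb P^{\mathrm W}$ with initial distribution $p$ and $T^s_{t,x_u}f\le L_t^sf+\epsilon$. This proves (6). For the unconditional formula, take $t=0$ and average both inequalities over the initial distribution.

(ii) By Proposition 5.1 and (5), every $P\in\mathbb P^{\mathrm W}$ satisfies

$$\mathbb E_P[f_{k+1}(Z_{k+1})\mid Z_k=z]\ge f_k(z)\qquad(1\le k<m,\ z\in\mathcal X^k).$$

For each such $k$ and $z$, let $R_z$ be the schedule that Proposition 5.2 provides for $f_{k+1}(z,\cdot)$ on $[w_k,w_{k+1}]$. Complete these to a plan on $w$ with arbitrary constant schedules in $\mathcal Q$. By Corollary 4.2 and (4), the plan yields some $P^*\in\mathbb P^{\mathrm W}$ with initial distribution $p$ and

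$$\mathbb E_{P^*}[f_{k+1}(Z_{k+1})\mid Z_k=z]\le f_k(z)+\epsilon\qquad(1\le k<m,\ z\in\mathcal X^k).$$

The law of iterated expectation now gives, for $1\le k\le m$,

$$\mathbb E_P[f(Z_m)\mid Z_k=z]\ge f_k(z)\qquad\text{and}\qquad\mathbb E_{P^*}[f(Z_m)\mid Z_k=z]\le f_k(z)+m\epsilon.$$

This proves the conditional formula. If $w_1=0$, take $k=1$ and average over the initial distribution to obtain the unconditional one. ∎

### C.2 The Two Consequences

**Proof of Corollary 5.4.** We may assume that $v\ne\emptyset$. Write $F=f(Z_m)$ with $w=u\cup v\cup v'$. By Theorem 5.3(ii), the inner lower expectation is $f_j(Z_j)$, with $j=|u|+|v|$.

If $u\ne\emptyset$, the same theorem shows that both sides of (7) equal $f_{|u|}(Z_{|u|})$. If $u=\emptyset$, add the time point $0$ to $v$ if it is missing, and let $f$ be constant in the new coordinate. By (5), this does not change the inner lower expectation. Both sides then equal $\inf_{p\in\mathcal M}pf_1$. ∎

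**Proof of Corollary 5.5.** The set $\mathcal Q^*$ contains $\mathcal Q$, so its lower envelope is $\underline Q$. It has separately specified rows, and it is bounded because $\underline Qf\le Qf\le-\underline Q(-f)$ for $Q\in\mathcal Q^*$. Theorem 5.3(i), with all initial distributions allowed, shows that the stated set satisfies (6).

Conversely, let $P$ belong to any set that satisfies (6), so that $T^b_{a,x_u}f\ge L_a^bf$ for all $u<a<b$, $x_u$ and $f$. For $\Delta:=b-a$ with $\Delta K\le1$, Proposition 3.1 with a single step gives

$$\frac{T^b_{a,x_u}-I}{\Delta}f\ge\underline Qf-\tfrac12K^2\Delta\|f\|.$$

Applied to $f$ and $-f$, this bounds the difference quotients. Letting $\Delta\downarrow0$ shows that their accumulation points lie in $\mathcal Q^*$. ∎

## D Proofs for the Examples in Section 6

Put $c:=(1+e^{-2})/2<0.568$. Both proofs use the following observation.

(∗) *Let $d$ be continuous on $[0,\infty)$, with $d(0)=1$. Suppose that at each $r>0$ it has a right derived number $-\kappa_rd(r)$ with $\kappa_r\ge0$. Then $d\ge0$.*

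Indeed, if $d(b)<0$ and $a$ is the last zero of $d$ before $b$, then Lemma C.1 gives $d(b)\ge d(a)=0$, a contradiction.

**Proof of Example 6.1.** Let $P\in\mathbb P^{\mathrm W}$, let $\pi_r$ be the distribution of $X_r$ given $X_0=0$, and put $d(r):=\pi_r(0)-\pi_r(1)$. By the proof of Proposition 5.1 and (9), $d$ is continuous and has at each $r>0$ a right derived number $-2\theta d(r)$ with $\theta\in[0,1]$. So (∗) gives $\pi_2(0)\ge1/2$, which bounds the left side of (7).

By Corollary 4.2, constant schedules give admissible chains. The choice $\theta=0$ shows that the inner lower expectation is $0$ when $X_1=1$. The choice $\theta=1$ shows that it is at most $c$ when $X_1=0$. Using $\theta=1$ again for the outer expectation bounds the right side by $c^2<0.33$. ∎

**Proof of Example 6.2.** Let $P\in\mathbb P^{\mathrm W}$, and put $q_z(r):=P(X_r=1\mid X_0=z)$. As in the proof of Proposition 5.1, these functions are continuous. Fix $r>0$. Along a common sequence $\Delta_j\downarrow0$, the right difference quotients at $r$ for the history $X_0=0$, the history $X_0=1$ and the empty history converge. Call the limits $Q_{\beta_0}$, $Q_{\beta_1}$ and $Q_\beta$.

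Computing $P(X_r=1,X_{r+\Delta_j}=0)/\Delta_j$ with and without conditioning on $X_0$, and passing to the limit, gives

$$\beta\bigl(q_0(r)+q_1(r)\bigr)=\beta_0q_0(r)+\beta_1q_1(r).$$

Since $\beta,\beta_0,\beta_1\in\{0,1\}$, this forces $\beta_zq_z(r)=\beta q_z(r)$ for both $z$. By (9), $q_z$ thus has the right derived number $1-(1+\beta)q_z(r)$ along this sequence. So (∗) applies to $d:=q_1-q_0$, and

$$P(X_0=X_1)=\tfrac12\bigl(1+d(1)\bigr)\ge\tfrac12.$$

On the other hand, the constant schedule $Q_0$ bounds the inner lower expectation by $e^{-1}$ when $X_0=0$, and $Q_1$ bounds it by $c$ when $X_0=1$. The right side of (7) is therefore at most $(e^{-1}+c)/2<0.47$. ∎
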